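# Avalanche models with dissipation in finite dimensions: cutoffs and exact scaling functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how bulk dissipation $\epsilon$ cuts off avalanches in the Abelian sandpile on $\mathbb Z^d$, without a mean-field approximation. For driving increments at most $\epsilon$, the size distribution has an exponential tail in every dimension. Its cutoff is of order $\epsilon^{-d/2}$ for $d\le3$, $\epsilon^{-2}/\ln(1/\epsilon)$ for $d=4$, and $\epsilon^{-2}$ for $d\ge5$. For $d\ge5$ we obtain the exact scaling functions of size and lifetime. They are those of a slightly subcritical branching process, up to two lattice constants. For $d\ge5$ we also show that all moments of the size retain the cutoff $\epsilon^{-2}$ for increments of order one, when sites can relax repeatedly.

## I. Introduction

Slowly driven sandpiles relax through avalanches with power-law statistics [1]. These power laws rely on conservation. When each relaxation loses a fraction $\epsilon$ of the energy, simulations show that avalanches acquire a characteristic size [2]. The cutoffs in size and lifetime are written $s_c\sim\epsilon^{-\varphi}$ and $T_c\sim\epsilon^{-\psi}$.

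Lauritsen, Zapperi and Stanley [3] explained this effect at $d=\infty$. Their self-organized branching process settles in a subcritical state, with
$$
D(s)\propto s^{-3/2}e^{-\epsilon^2s/2},\qquad \varphi=2,\qquad \psi=1. \tag{1}
$$
Renormalization-group studies of related pinning problems [4] suggest that such formulas hold for $d>4$ and change below.

Rigorous work on finite-dimensional lattices has followed two lines. For $\epsilon>0$, Tsuchiya and Katori [5] computed the mean avalanche size and the correlation length. Járai, Redig and Saada [6] proved that correlations and toppling probabilities decay exponentially with distance. Moumeni [7] recently bounded the mean tree size in the associated random forest. For $\epsilon=0$, Hutchcroft [8], improving on Ref. [9], proved that the size tail is of order $s^{-1/2}$ for $d\ge5$. Tails of single toppling waves in $d=3,4$ have also been estimated [10,11].

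These results do not give the cutoff of the size distribution or its shape, which are the main predictions in Eq. (1). Here we find the cutoff in every dimension and the scaling functions for $d\ge5$. To our knowledge neither has been proved before for a sandpile on $\mathbb Z^d$ with $d\ge2$.

Section II defines the model and states the results. Section III represents steady-state avalanches as trees in a random forest. Section IV derives the cutoffs and scaling functions, and Sec. V discusses their scope.

## II. Model and main results

Each site $x$ of the box $\Lambda=[-L,L]^d\cap\mathbb Z^d$, $L\ge1$, carries an energy $z_x\ge0$. A site with $z_x\ge1$ relaxes: it loses one unit and each neighbor gains $a=(1-\epsilon)/2d$. Energy sent out of $\Lambda$ is lost. We take $0<\epsilon\le1/2$. The toppling matrix is $\Delta=I-(1-\epsilon)P$ restricted to $\Lambda$, where $P$ is the transition matrix of simple random walk. The system is driven by adding an amount $\delta\in(0,1]$ to one site and relaxing until it is stable.

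This is the abelian avalanche model [6,12], whose steady state is known. Let $n_F(x)$ count the neighbors of $x$ in a set $F$. A configuration is *allowed* if no nonempty $F$ has $z_x<a\,n_F(x)$ for all $x\in F$. The allowed stable configurations have volume $\det\Delta$, and the uniform measure on them is invariant under every addition. The volume formula also holds for site-dependent thresholds, which are then the diagonal entries of $\Delta$.

We add $\delta$ at the origin in the steady state. Let $S$ be the number of relaxations and $T$ the number of parallel update steps.

The range $\delta\le\epsilon$ includes infinitesimal driving. It also includes the integer model of Ref. [5], in which a toppling sends $n$ grains to each neighbor and dissipates $m\ge1$ grains. There $\epsilon=m/(2dn+m)$ and one added grain is $\delta=1/(2dn+m)$. The driving of Ref. [6] is $\delta=a$.

Write $p_n(x)=P^n(0,x)$ and define
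$$
G(x)=\sum_{n\ge0}(1-\epsilon)^np_n(x),\qquad B=\sum_xG(x)^2,\qquad s_\epsilon=\frac1{\epsilon^2B}. \tag{2}
$$
Throughout, $c$ and $C$ are positive constants depending only on $d$, and $\asymp$ means equality up to such constants. Parseval's identity gives $B\asymp\int_{[-\pi,\pi]^d}(\epsilon+|k|^2)^{-2}dk$, so
$$
s_\epsilon\asymp
\begin{cases}
\epsilon^{-d/2},&d\le3,\\
\epsilon^{-2}/\ln(1/\epsilon),&d=4,\\
\epsilon^{-2},&d\ge5.
\end{cases} \tag{3}
$$
The first two theorems concern the limiting law as $L\to\infty$ at fixed $\epsilon$.

**Theorem 1.** Let $d\ge1$ and $\delta\le\epsilon$. Then $\mathbb ES=\delta/\epsilon$, and for all $k\ge1$,
$$
k!\,(c\,s_\epsilon)^k\le\frac{\mathbb ES^{k+1}}{\mathbb ES}\le(2k-1)!!\,(64s_\epsilon)^k. \tag{4}
$$
For all $s\ge s_\epsilon$,
$$
\frac{c\,\delta}{\epsilon s}\,e^{-Cs/s_\epsilon}\le\mathbb P(S\ge s)\le\frac{2\delta}{\epsilon s}\,e^{-s/(256s_\epsilon)}. \tag{5}
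$$

**Theorem 2.** Let $d\ge5$ and $\delta\le\epsilon$. For all $s\ge1$,
$$
c\,\delta s^{-1/2}e^{-C\epsilon^2s}\le\mathbb P(S\ge s)\le C\delta s^{-1/2}e^{-c\epsilon^2s}. \tag{6}
$$
There are constants $\kappa,\ell\in(0,1]$, depending only on $d$, such that for all $x,t>0$,
$$
\lim_{\epsilon\to0}\frac{\mathbb P(S>x/\epsilon^2)}{\delta\epsilon}=\int_x^\infty\frac{e^{-y/2\kappa}}{\sqrt{2\pi\kappa}\;y^{3/2}}\,dy, \tag{7}
$$
$$
\lim_{\epsilon\to0}\frac{\mathbb P(T>t/\epsilon)}{\delta\epsilon}=\frac{2}{\kappa\,(e^{t/\ell}-1)}. \tag{8}
$$

**Theorem 3.** Let $d\ge5$ and $0<\delta\le1$. For each $k\ge1$ and all $L\ge L_0(k,\epsilon)$,
$$
(ck)^k\,\delta\epsilon^{1-2k}\le\mathbb ES^k\le(Ck)^{13k}\,\delta\epsilon^{1-2k}. \tag{9}
$$
In every box and for all $s\ge1$,
$$
\mathbb P(S\ge s)\le C\delta s^{-1/2}\exp[-c(\epsilon^2s)^{1/13}]. \tag{10}
$$

## III. The steady state as a random forest

We first put the known correspondence between toppling waves and forests [6,13] in a form that keeps track of the lifetime.

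In a rooted forest on $\Lambda$, each site either points to a neighbor, with weight $a$, or is a root, with weight $\epsilon+a\,n_{\Lambda^c}(x)$. Cycles are excluded. By the matrix-tree theorem the total weight is $\det\Delta$.

Wilson's algorithm [14] samples this forest. Take the sites in any order. From each, run a random walk that is killed with probability $\epsilon$ before each step, and on leaving $\Lambda$. Stop it if it hits the existing forest, and add its loop erasure as a new *branch*. A killed walk leaves a root at its last site. On $\mathbb Z^d$ the killing time $\zeta$ satisfies $\mathbb P(\zeta\ge m)=(1-\epsilon)^m$. The walks are finite, so the forest converges locally as $L\to\infty$ to a translation-invariant forest on $\mathbb Z^d$.

Let $\mathcal T$ be the tree containing $0$. The *depth* of a vertex is its distance in the tree from the root, and $H$ is the largest depth in $\mathcal T$. Define the measure
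$$
\mathsf N(\cdot)=\epsilon^{-1}\,\mathbb P(0\text{ is a root},\ \mathcal T\in\cdot).
$$
Its total mass is $G(0)$. Write $\mathsf N_\Lambda$ for its analog in the box, whose mass is at most $G(0)$.

**Lemma 1.** Let $\delta\le\epsilon$. Each site relaxes at most once. On $\{S\ge1\}$, the sets relaxing at successive steps have the law of the successive generations of $\mathcal T$ under $\delta\,\mathsf N_\Lambda$.

*Proof.* Before any second relaxation occurs, a site receives at most $2da+\delta\le1$. It therefore cannot relax twice.

Fix disjoint layers $A_0=\{0\},A_1,\ldots$, with union $A$, and put $A_{<j}=\bigcup_{i<j}A_i$. These are the layers of the avalanche exactly when

- $z_0\ge1-\delta$;
- $a\,n_{A_{<j-1}}(x)<1-z_x\le a\,n_{A_{<j}}(x)$ for $x\in A_j$, $j\ge1$;
- $z_x<1-a\,n_A(x)$ for $x\notin A$.

Under these conditions a set $F$ violating allowedness cannot meet $A$. Indeed, a site $x\in F$ in the earliest layer met would have $z_x\ge a\,n_F(x)$. So the only further condition is that $z$ be allowed on $\Lambda\setminus A$. The probability of the layers is therefore
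$$
\delta\,\frac{\det\Delta'}{\det\Delta}\prod_{j\ge1}\prod_{x\in A_j}a\,n_{A_{j-1}}(x),
$$
where $\Delta'$ is $\Delta$ restricted to $\Lambda\setminus A$, with its diagonal lowered by $a\,n_A$. The product is the total weight of trees with generations $A_j$. The determinant $\det\Delta'$ is the total weight of forests on $\Lambda\setminus A$. Since a root at $0$ has weight $\epsilon$, the lemma follows. ∎

For any translation-invariant function $F\ge0$ of a rooted tree and a marked vertex, translation invariance of the forest gives
$$
\mathsf N\Big[\sum_{x\in\mathcal T}F(\mathcal T,x)\Big]=\epsilon^{-1}\,\mathbb EF(\mathcal T,0). \tag{11}
$$
In particular $\mathsf N[|\mathcal T|]=1/\epsilon$, and all trees are finite. Lemma 1 thus passes to the limit $L\to\infty$: on $\{S\ge1\}$, the pair $(S,T)$ has the law of $(|\mathcal T|,H+1)$ under $\delta\,\mathsf N$.

All roots in the bulk have equal weight, so the root is uniform given the unoriented tree [15]. Hence, for any function $f\ge0$ of the vertex set,
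$$
\mathsf N\big[|\mathcal T|f(\mathcal T)\big]=\epsilon^{-1}\,\mathbb Ef(\mathcal T). \tag{12}
$$

We also need a standard comparison (cf. Refs. [8,16]).

**Lemma 2.** Declare all sites of a set $K\ni x$ to be roots in advance. The tree of $x$ then decreases stochastically as $K$ or $\epsilon$ increases.

*Proof.* Work in a box, with the cycle-popping form of Wilson's algorithm [14] and common stacks of instructions. Start from the forest for the larger $K$ and $\epsilon$. Continue popping cycles, now allowing cycles through the released sites and treating the extra killing instructions as loops. This produces the forest for the smaller $K$ and $\epsilon$. An arrow on a path leading to the root $x$ lies on no cycle and is never popped. Finally let the box increase to $\mathbb Z^d$. ∎

The normalized measure $\mathsf N/G(0)$ corresponds to $K=\{0\}$. For $K=\{0\}$, $\epsilon=0$ and $d\ge5$, Hutchcroft [8] proved that the tree of the origin satisfies
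$$
\mathbb P(H\ge m)\le C/m,\qquad \mathbb P(|\mathcal T|\ge s)\le Cs^{-1/2}. \tag{13}
$$
By Lemma 2 these bounds hold for every $K\ni0$ and every $\epsilon$.

## IV. Critical exponents

### A. The size cutoff in any dimension

By Eq. (12), $\mathbb ES^{k+1}/\mathbb ES=\mathbb E|\mathcal T|^k$. We bound these moments from both sides.

*Upper bound.* The argument refines the tree-graph method [8,17]. For a finite set $K$ put
$$
W(K)=\sum_x\mathbb P_x\big(X[0,\zeta]\text{ meets }K\big).
$$
This function is increasing, subadditive and translation invariant. Let $Y=W(X[0,\zeta])$ and $\mu=\mathbb EY$.

We first estimate $\mu$ by a two-parameter martingale argument [18]. Take independent killed walks $X,X'$ from $0$. Let $J_z$ count the pairs $i\le\zeta$, $j\le\zeta'$ with $X_i-X'_j=z$. Then $\mu=\sum_z\mathbb P(J_z>0)$.

Let $M_{ij}$ be the expectation of $J_z$ given the histories of the walks up to times $i$ and $j$. If the pair $(i,j)$ is counted, then
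$$
M_{ij}\ge\sum_{u,v\ge0}(1-\epsilon)^{u+v}p_{u+v}(0)=B.
$$
Doob's inequality in each index gives $\mathbb E\sup M_{ij}^2\le16\,\mathbb EJ_z^2$. Moreover,
$$
\sum_z\mathbb EJ_z^2=\sum_{i,i',j,j'}(1-\epsilon)^{\max(i,i')+\max(j,j')}p_{|i-i'|+|j-j'|}(0)\le4\epsilon^{-2}B.
$$
Therefore $\mu\le64s_\epsilon$.

Next let $\sigma_r$ be the first time $n\le\zeta$ with $W(X[0,n])>r$. Subadditivity and the Markov property at $\sigma_r$ give $\mathbb P(Y>r+r')\le\mathbb P(Y>r)\,\mathbb P(Y>r')$. Consequently
$$
\mathbb EY^j=j!\int_{\mathbb R_+^j}\mathbb P(Y>r_1+\dots+r_j)\,dr\le j!\,\mu^j. \tag{14}
$$

Let $\tau_K$ be the hitting time of $K$. The displacement at time $\sigma_r$ has a law independent of the starting point. Applying the Markov property there and summing over starting points gives
$$
\sum_x\mathbb P_x\big(\tau_K\le\zeta,\ W(X[0,\tau_K])>r\big)\le W(K)\,\mathbb P(Y>r). \tag{15}
$$

To compute $\mathbb E|\mathcal T|^k$, run Wilson's algorithm from $0,x_1,\ldots,x_k$ and sum over the $x_j$. All these sites lie in $\mathcal T$ exactly when each walk hits the union $K$ of the earlier branches. The sum over the next site has total weight $W(K)$. By Eq. (15), under the normalized weight the increase in $W$ is stochastically dominated by $Y$. Induction on $k$ gives
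$$
\mathbb E|\mathcal T|^k\le\mathbb E\prod_{j=1}^k(Y_1+\dots+Y_j),
$$
with independent copies $Y_i$ of $Y$.

This polynomial has nonnegative coefficients. By Eq. (14), its mean can only increase if the $Y_i$ are replaced by exponential variables of mean $\mu$. Thus
$$
\mathbb E|\mathcal T|^k\le\mu^k\int_{0<t_1<\dots<t_k}t_1\cdots t_k\,e^{-t_k}\,dt=(2k-1)!!\,\mu^k.
$$
This is the upper bound in Eq. (4). Since $(2k-1)!!\le2^kk!$, it implies
$$
\mathbb E\exp\big(|\mathcal T|/256s_\epsilon\big)\le2. \tag{16}
$$

*Lower bound.* We force the first branch through $3k$ slabs. We then attach vertices to it by a localized form of the exchange argument of Lyons, Peres and Schramm [19].

Put $n=\max(\lceil1/\epsilon\rceil,n_0)$ and $r=\sqrt n$, with $n_0$ a large constant. Call an $n$-step path *good* if the first coordinate of its displacement stays above $-r$, ends above $3r$, and never exceeds its final value by more than $r$. By the invariance principle, a path is good with probability $q\ge c$. Also $(1-\epsilon)^n\ge c$.

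Let $X$ be the first walk in Wilson's algorithm, generated independently of $\zeta$. Its block $i$ consists of the times $in,\ldots,(i+1)n$. Condition on the event $\mathcal E$ that blocks $0,\ldots,3k-1$ are good and $(3k-1)n\le\zeta\le3kn$. Then $\mathbb P(\mathcal E)\ge c^k$, and the increments of the blocks remain independent.

If $b_i$ is the first coordinate of $X_{in}$, block $i$ lies in the slab $[b_i-r,b_{i+1}+r]$, and $b_{i+1}\ge b_i+3r$. Thus $X[0,(i+1)n]$ is disjoint from $X[(i+2)n,\zeta]$.

Fix $i\in\{0,3,\ldots,3k-3\}$. Let $Z$ be an independent killed walk from a site $z$. A pair $(m,l)$ with $in\le m<(i+1)n$ and $0\le l<n$ is a *meeting* if $Z_l=X_m$ and the first coordinate of $Z[0,l]$ stays within $r$ of its initial value. A meeting is *successful* if two further conditions hold:

1. $Z$ survives its next $(i+2)n-m$ steps, and substituting them for $X[m,(i+2)n]$ leaves blocks $i$ and $i+1$ good.
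2. Order the vertices of the loop erasure of $X[0,m]$ along that path. The earliest one visited by this piece of $Z$ is no later than the earliest one visited by $X[m,(i+2)n]$.

The loop erasure of $X[0,m]$ survives in the final branch up to the latter vertex. Hence, if there is a success, $Z$ hits the final branch.

Let $q_m$ be the probability that a free continuation of $X[0,m]$ makes block $i$ good. Given a meeting and both paths up to it, condition 1 has probability at least $cq_mq$. Given condition 1, the two continuations are independent and identically distributed, so condition 2 has probability at least $1/2$.

The unconditioned mean of $q_m$ is $q$, so $\mathbb E[q_m\mid\mathcal E]=\mathbb E[q_m^2]/q\ge q$. For fixed $X$ and $(m,l)$, the probability of a meeting, summed over $z$, is at least $c$. The number $I_z$ of successes therefore satisfies
$$
\sum_z\mathbb E[I_z\mid\mathcal E]\ge cn^2.
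$$
The increments of block $i$ have density at most $1/q$ with respect to a free walk. Counting all pairs of intersections gives
$$
\sum_z\mathbb E[I_z^2\mid\mathcal E]\le4q^{-1}n^2\sum_{u,v<n}p_{u+v}(0)\le Cn^2B.
$$
By the Cauchy–Schwarz inequality, $\sum_z\mathbb P(I_z>0\mid\mathcal E)\ge cn^2/B\ge cs_\epsilon$.

A site with a meeting in block $i$ has first coordinate in $[b_i-2r,b_{i+1}+2r]$. These intervals are disjoint for the $k$ chosen blocks. Hence $\mathbb E[|\mathcal T|\mid\mathcal E]\ge cks_\epsilon$. Jensen's inequality now gives $\mathbb E|\mathcal T|^k\ge(cks_\epsilon)^k$, which completes Eq. (4).

*Tails.* Equation (12) gives
$$
\mathbb P(S\ge s)=\frac\delta\epsilon\,\mathbb E\big[|\mathcal T|^{-1};\,|\mathcal T|\ge s\big]. \tag{17}
$$
The upper bound in Eq. (5) follows from Eq. (16).

For the lower bound, apply the Paley–Zygmund inequality to $|\mathcal T|^k$. By Eq. (4) it gives $\mathbb P(|\mathcal T|\ge cks_\epsilon)\ge c^k$ for every $k$. So $\mathbb P(|\mathcal T|\ge s)\ge ce^{-Cs/s_\epsilon}$. By Cauchy–Schwarz, the expectation in Eq. (17) is at least $\mathbb P(|\mathcal T|\ge s)^2/\mathbb E|\mathcal T|$. Since $\mathbb E|\mathcal T|\le64s_\epsilon\le64s$, Theorem 1 follows. ∎

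### B. Branching structure above four dimensions

From now on $d\ge5$. Put $g=\sum_np_n$. The convolution $g*g$ is finite and tends to zero at infinity.

Let $e_K(y)$ be the probability that an unkilled walk from $y\in K$ never returns to $K$. Write $e_K(I)=\sum_{y\in I}e_K(y)$ and $\mathrm{Cap}(K)=e_K(K)$. Capacity is increasing and subadditive, and it satisfies the standard bounds [20]
$$
\frac{|K|^2}{\sum_{x,y\in K}g(x-y)}\le\mathrm{Cap}(K)\le|K|, \tag{18}
$$
$$
\mathrm{Cap}(K\cup K')\ge\mathrm{Cap}(K)+\mathrm{Cap}(K')-2\sum_{x\in K,\,y\in K'}g(x-y). \tag{19}
$$

The next lemma defines $\ell$ and $\kappa$. It is a uniform version of laws of large numbers due to Lawler [20] and Markering [21].

**Lemma 3.** There are $\ell,\kappa\in(0,1]$ such that the loop erasure of an $m$-step walk has $\ell m+o(m)$ vertices, and each of its subpaths $I$ has $\mathrm{Cap}(I)=(\kappa/\ell)|I|+o(m)$. The errors are uniform in $I$ and hold in probability.

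*Proof.* Extend the walk to all integer times. Cut times, at which its past and future are disjoint, have positive density for $d\ge5$ [20]. Erasing loops between consecutive cut times gives a two-sided path $\Gamma$. Let $\Gamma[i,j)$ consist of its vertices whose last visit lies in $[i,j)$.

The process $|\Gamma[i,j)|$ is stationary and additive, and $\mathrm{Cap}(\Gamma[i,j))$ is stationary and subadditive. The ergodic theorems of Birkhoff and Kingman give deterministic growth rates $\ell$ and $\kappa$. Both processes are 1-Lipschitz in $i$ and $j$, so convergence on finite grids of endpoints gives uniformity within $[0,m]$. The loop erasure of $X[0,m]$ agrees with $\Gamma$ between the first and last cut times in $[0,m]$, and the remaining pieces have tight lengths.

The density of cut times gives $\ell>0$. Equation (18) and the bound $\mathbb E\sum_{0\le i,j<m}g(X_i-X_j)\le2m\,(g*g)(0)$ give $\kappa>0$. ∎

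We now follow the line-breaking approach that Peres and Revelle [22] used for spanning trees of tori. Run Wilson's algorithm from $x_1=0,x_2,\ldots,x_k$. Restrict to the event that all these sites lie in $\mathcal T$, sum over $x_2,\ldots,x_k$, and multiply by $\epsilon^{2(k-1)}$. Call the resulting finite measure $\nu_k$.

Measure lengths in units of $\ell/\epsilon$. Let $r_j$ be the length of branch $j$. Lay the first $j$ branches end to end, and let $u_j\in[0,r_1+\dots+r_j]$ be the position at which branch $j+1$ attaches.

**Lemma 4.** As $\epsilon\to0$, the distribution of $(r,u)$ under $\nu_k$ converges weakly to
$$
\kappa^{k-1}e^{-(r_1+\dots+r_k)}\prod_{j=1}^kdr_j\prod_{j=1}^{k-1}du_j. \tag{20}
$$

*Proof.* Let $K$ be the union of the $k$ branches. We prove by induction both Eq. (20) and the estimates
$$
\mathrm{Cap}(I)=\frac\kappa\ell|I|+o(1/\epsilon),\qquad e_K(I)=\frac\kappa\ell|I|+o(1/\epsilon), \tag{21}
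$$
uniformly over subpaths $I$ of the branches, in $\nu_k$-measure.

The second estimate follows from the first once we know that $\mathrm{Cap}(K)\ge(\kappa/\ell)|K|-o(1/\epsilon)$. To see this, split $K$ into $I$ and at most $k+1$ other subpaths. Each piece $I'$ has $e_K(I')\le\mathrm{Cap}(I')$, while the values $e_K(I')$ add up to $\mathrm{Cap}(K)$. The case $k=1$ thus follows from Lemma 3, because $\epsilon\zeta$ converges to a unit exponential variable.

For the induction step, reverse the next walk, which hits $K$ at a site $y$ after $m$ steps. After summation over its starting point, its weight is
$$
\epsilon^2(1-\epsilon)^m\,\mathbb P_y\big(Z[0,m]\in\cdot\,;\ \mathcal A\big),\qquad \mathcal A=\{Z_1,\ldots,Z_m\notin K\}. \tag{22}
$$
This is $\epsilon|K|$ times a probability measure restricted to $\mathcal A$. Under that probability measure, $y$ is uniform in $K$, $m$ has the law of $\zeta$, and $Z$ is a free walk.

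Iterating, $\nu_{k+1}$ is dominated by a product of such probability measures times $[\epsilon\sum_j(m_j+1)]^k$, where the walk durations $m_j$ are independent copies of $\zeta$. This factor is uniformly integrable. Estimates that hold in probability for free walks therefore hold in $\nu_{k+1}$-measure. We may also restrict $\epsilon|K|$ and $\epsilon m$ to a compact subset of $(0,\infty)$.

Lemma 3 now gives $r_{k+1}=\epsilon m+o(1)$, and the first estimate of Eq. (21) for the new branch. For uniform $y$ and free $Z$,
$$
\mathbb E\sum_{x\in K}\sum_{i\ge0}g(x-Z_i)=\frac1{|K|}\sum_{x,y\in K}(g*g)(x-y)=o(|K|),
$$
because $g*g$ vanishes at infinity. By Eq. (19) the capacities of $K$ and the new branch add, up to $o(1/\epsilon)$. This proves Eq. (21) for $k+1$ branches.

Finally,
$$
0\le\sum_{y\in K}\big[\mathbb P_y(\mathcal A)-e_K(y)\big]\le C|K|^2m^{1-d/2}=o(1/\epsilon).
$$
Having replaced $r_{k+1}$ by $\epsilon m$, we can integrate out $Z$ in Eq. (22). The new variables have asymptotic weight $\epsilon\,e_K(y)\cdot\epsilon(1-\epsilon)^m$. By Eq. (21) this converges to $\kappa\,du_k\,e^{-r_{k+1}}dr_{k+1}$. ∎

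Equivalently, the limit (20) is a sum over the $(2k-3)!!$ binary trees with a root edge and $k$ labeled leaves, where $(-1)!!=1$. Each edge has an independent unit exponential length, and each branch point has weight $\kappa$.

### C. Avalanche size distribution

The total mass of $\nu_{k+1}$ is $\mathbb E(\epsilon^2|\mathcal T|)^k$. By Lemma 4 it converges to $(2k-1)!!\,\kappa^k$. These are the moments of $\kappa\xi^2$, with $\xi$ a standard Gaussian, and they determine that law. Hence $\epsilon^2|\mathcal T|$ converges in law to a variable with density $(2\pi\kappa y)^{-1/2}e^{-y/2\kappa}$. Substitution in Eq. (17), with a strict inequality, proves Eq. (7).

For $s\ge\epsilon^{-2}$, Eq. (6) follows from Eqs. (3) and (5), since powers of $\epsilon^2s$ can be absorbed in the exponentials. For $s\le\epsilon^{-2}$, the upper bound follows from Eq. (13) and $1\le G(0)\le g(0)$. For the lower bound, use Lemma 2 to raise $\epsilon$ to $\epsilon'=\min(s^{-1/2},1/2)$. Equation (5), applied at dissipation $\epsilon'$ and size $\epsilon'^{-2}$, gives $\mathsf N(|\mathcal T|\ge s)\ge c\epsilon'$.

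### D. Lifetime distribution

We first count deep vertices. Let $V_t$ be $\epsilon^2$ times the number of vertices of $\mathcal T$ at depth at least $\ell t/\epsilon$. By Eq. (11) and Lemma 4,
$$
\epsilon^{-1}\mathsf N[V_t^k]\to M_k(t),
$$
where $M_k(t)$ is the weight of the limiting binary trees whose $k$ leaves all have depth at least $t$.

Since $M_k(t)\le\kappa^{k-1}(2k-3)!!$, the series
$$
v(t)=-\sum_{k\ge1}\frac{(-\lambda)^k}{k!}M_k(t)
$$
converges for small $\lambda$. Removing the root edge gives
$$
v(t)=\int_0^\infty e^{-r}\Big[\lambda\,\mathbf 1_{r\ge t}-\frac\kappa2\,v(t-r)^2\Big]dr.
$$
For $t\le0$, $v$ is the constant $v_\lambda=(\sqrt{1+2\kappa\lambda}-1)/\kappa$. For $t>0$ it solves $v'=-v-\kappa v^2/2$, so
$$
v(t)=\frac{v_\lambda}{e^t+\frac\kappa2\,v_\lambda\,(e^t-1)}. \tag{23}
$$

By Eqs. (12) and (16), the functions $\lambda\mapsto\epsilon^{-1}\mathsf N[1-e^{-\lambda V_t}]$ are analytic and locally bounded on $\operatorname{Re}\lambda>-1/256$, uniformly in $\epsilon$. Their Taylor coefficients converge. Vitali's theorem therefore gives
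$$
\epsilon^{-1}\mathsf N[1-e^{-\lambda V_t}]\to v(t)\qquad\text{for every }\lambda>0. \tag{24}
$$

It remains to exclude tall trees with very few deep vertices. Fix $t,\eta>0$, and put $n=\lceil\ell t/\epsilon\rceil$ and $m=\lceil\eta/\epsilon\rceil$. We claim that
$$
\mathsf N[1-e^{-\lambda V_t}]\le\mathsf N(H\ge n),\qquad
\mathsf N(H\ge n+2m)\le\Big(1+\frac C{\lambda\eta^2}\Big)\mathsf N[1-e^{-\lambda V_t}]. \tag{25}
$$
The first inequality is immediate.

For the second, mark sites independently with probability $1-e^{-\lambda\epsilon^2}$. Let $\mathcal U$ be the event that no vertex of $\mathcal T$ at depth at least $n$ is marked. Then $\mathsf N(\mathcal U^c)=\mathsf N[1-e^{-\lambda V_t}]$. If $H\ge n+2m$, at least $m$ vertices $x$ of depth at least $n$ have a descendant at distance $m$.

Fix $x$, and run Wilson's algorithm first from $0$, $x$ and the marked sites. This decides whether $0$ is a root, whether $x$ is in $\mathcal T$ at depth at least $n$, and whether $\mathcal U$ occurs. When all three hold, no revealed arrow points to $x$. The descendants of $x$ then form the tree of $x$ when the revealed sites are declared roots. By Lemma 2 and Eq. (13), this tree reaches height $m$ with probability at most $C/m$.

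To use only finitely many marks, one can first restrict them to a box and then pass to the limit by dominated convergence. Summing over $x$ gives
$$
\mathsf N(H\ge n+2m,\ \mathcal U)\le\frac C{m^2\epsilon^2}\,\mathsf N[V_te^{-\lambda V_t}]\le\frac C{\lambda\eta^2}\,\mathsf N[1-e^{-\lambda V_t}],
$$
which proves Eq. (25).

Now let $\epsilon\to0$, then $\lambda\to\infty$, and then $\eta\to0$. The right side of Eq. (23) tends to $2/[\kappa(e^t-1)]$, which is continuous in $t$. Equations (24) and (25) therefore give
$$
\epsilon^{-1}\mathsf N(H\ge\ell t/\epsilon)\to\frac2{\kappa(e^t-1)}.
$$
Since $T=H+1$, this is Eq. (8), and Theorem 2 is proved. ∎

### E. Avalanches with repeated relaxations

Let $\delta\le1$ be arbitrary, and work in a finite box. Split the addition into equal increments of size at most $\epsilon$, relaxing after each. By the Abelian property the total number of relaxations at each site is unchanged. Let $U_1,U_2,\ldots$ be the nonempty sets that relax in these stages; we call them waves. Each stage starts in the steady state, so Lemma 1 gives
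$$
S=\sum_i|U_i|,\qquad \mathbb E\sum_if(U_i)=\delta\,\mathsf N_\Lambda[f]. \tag{26}
$$
For increasing $f\ge0$, Lemma 2 gives $\mathsf N_\Lambda[f]\le\mathsf N[f]$.

The lower bound in Eq. (9) follows from $S^k\ge\sum_i|U_i|^k$, Fatou's lemma and Eq. (4). For the upper bound, Eq. (26) says nothing about correlations between waves. We avoid these correlations by a deterministic inequality.

Define the *thickness* of a finite set $U$ by
$$
\theta(U)=\min\{t\ge1:\ P^t\mathbf 1_U(0)\le1/2\}.
$$
It is increasing in $U$. The function $u=\sum_i\mathbf 1_{U_i}$ counts relaxations. In $\Lambda$, $\Delta u$ equals the initial energy plus the addition minus the final energy, so $u-Pu\le\Delta u\le2$. Outside $\Lambda$, $u-Pu\le0$. Every wave contains $0$, and therefore
$$
\sum_i\big[1-P^t\mathbf 1_{U_i}(0)\big]=u(0)-P^tu(0)\le2t.
$$
Thus at most $4t$ waves have thickness $t$, and $\sum_i\theta(U_i)^{-3}\le4\sum_tt^{-2}<7$. It follows that
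$$
S\le7\max_i|U_i|\,\theta(U_i)^3. \tag{27}
$$
Equations (12), (26) and (27) give
$$
\mathbb ES^k\le7^k\,\frac\delta\epsilon\,\mathbb E\big[|\mathcal T|^{k-1}\theta(\mathcal T)^{3k}\big]. \tag{28}
$$

We next bound the thickness of $\mathcal T$. For independent sites $y_1,\ldots,y_j$ with law $p_t$, Markov's inequality gives
$$
\mathbb P(\theta(\mathcal T)>t)\le2^j\,\mathbb P(y_1,\ldots,y_j\in\mathcal T).
$$
Use independent infinite walks $X^0,\ldots,X^j$ from $0,y_1,\ldots,y_j$ to run Wilson's algorithm. On the event on the right, every $X^i$ with $i\ge1$ meets an earlier walk.

Put $h=\sum_{n\ge t}p_n$ and $R_l=\sum_nh(X^l_n)$. Given the earlier walks, $X^i$ meets one of them with probability at most $\sum_{l<i}R_l$. Also
$$
\sup_x(g*h)(x)\le Ct^{2-d/2}\le Ct^{-1/2}=:b.
$$
Ordering the times and using the Markov property gives Khas'minskii's bound $\mathbb ER_l^k\le k!\,b^k$. Hence $\mathbb P(R_l>\rho)\le2e^{-\rho/2b}$.

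Separating the case in which all $R_l$, $l<j$, are at most $1/(4j)$, we obtain
$$
\mathbb P(\theta(\mathcal T)>t)\le2^j\big[4^{-j}+2j\,e^{-1/(8jb)}\big].
$$
For large $t$, choose $j=\lfloor1/(4\sqrt b)\rfloor$, so that $1/(8jb)\ge2j$. This yields
$$
\mathbb P(\theta(\mathcal T)>t)\le Ce^{-ct^{1/4}},
$$
uniformly in $\epsilon$. In particular $\mathbb E\theta(\mathcal T)^{6k}\le(Ck)^{24k}$. Cauchy–Schwarz in Eq. (28), together with Eq. (4), proves the upper bound in Eq. (9) in every box.

For $s\ge\epsilon^{-2}$, Eq. (10) follows from Markov's inequality with $k=\max\{1,\lfloor c(\epsilon^2s)^{1/13}\rfloor\}$. For $s\le\epsilon^{-2}$, use $\min(S,s)\le\sum_i\min(|U_i|,s)$ and Eq. (13):
$$
\mathbb P(S\ge s)\le\frac\delta s\,\mathsf N[\min(|\mathcal T|,s)]\le C\delta s^{-1/2}.
$$
This proves Theorem 3. ∎

## V. Discussion and conclusions

For increments $\delta\le\epsilon$, the size cutoff in every dimension is of order $1/(\epsilon^2B)$. Thus
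$$
\varphi=\tfrac12\min(d,4),
$$
with a logarithmic correction at $d=4$. The mean-field scale $\epsilon^{-2}$ of Ref. [3] is correct exactly when the sum $B$ stays bounded as $\epsilon\to0$.

For $d\ge5$, Eqs. (7) and (8) are the integrated forms of
$$
D(s)\simeq\frac{\delta}{\sqrt{2\pi\kappa}}\,s^{-3/2}e^{-\epsilon^2s/2\kappa},\qquad
D(T)\simeq\frac{\delta\,\epsilon^2}{2\kappa\ell\,\sinh^2(\epsilon T/2\ell)}.
$$
They give the size and lifetime exponents $3/2$ and $2$, together with $\varphi=2$ and $\psi=1$. The lattice enters only through $\ell$ and $\kappa$, the length and capacity of loop-erased walk per random-walk step. The size law has the form (1), which corresponds to $\kappa=1$. The lifetime law replaces the interpolation $T^{-2}e^{-T/T_c}$ of Ref. [3] by the exact crossover function.

Our results concern the deterministic Abelian model, and do not cover the stochastic two-state sandpile from which Ref. [3] starts. We have determined the lifetime cutoff only for $d\ge5$. For $\delta>\epsilon$ and $d\ge5$ we have found the order of every moment of the size, but not the exact scaling function. The exponent $1/13$ in Eq. (10) is not meant to be optimal.
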